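\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\Rm}{\mathbf R_{\max}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\wt}{wt}

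\title{Maximal ranks for Segre products over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotics of the maximal rank with respect to a Segre
product of many point sets of bounded dimension over a finite field.
The point sets need not have any symmetry. We apply this to tensors of
large order, to polynomial normal forms in $k$-valued logic, and to
covering radii of duals of product codes.
\end{abstract}

\maketitle

\section{Introduction}

Questions in several subjects (multilinear algebra, logic design, coding
theory) ask how many product vectors are needed to write the worst
element of a tensor space. Over $\mathbb C$ the answer is at most twice
the generic rank \cite{BT}, and for three-way tensors with proportional
sides it was recently shown to be asymptotic to the parameter count
\cite{BM}. These arguments use open sets, and do not apply over a small
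finite field. There the problem has been studied for tensors of large
order in the language of sums of products of literals. For functions of
$n$ Boolean variables, a lower bound of order $2^n/n$ goes back to Even,
Kohavi and Paz \cite{EKP}, and Kirichenko \cite{Kir} gave the upper
bound $O(2^n\log n/n)$. Bashov and Selezneva \cite{BS} found the order of
growth, $k^n/n$, for functions of $k$-valued logic with $k$ prime.

In this paper we determine the leading term, constant included, over
every finite field and for every choice of the allowed factors, see
Theorem~\ref{main}. For example, the maximal rank of a tensor in
$(\F_q^s)^{\ot n}$ is
\[
 (1+o(1))\frac{s^n}{n\log_q\frac{q^s-1}{(q-1)s}}\qquad (n\to\infty),
\]
and the constant left open in \cite{BS} is $1/\log_k(k-1+1/k)$, see
Corollaries~\ref{tensors} and~\ref{pnf}. In these two cases the answer
agrees with a count of all short expressions. In general it can be
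larger, and it is read off from a filtration of each factor.

\subsection{Definitions}
Fix a finite field $\F=\F_q$ of characteristic $p$ and an integer
$s\ge2$. Logarithms and entropies are to base $q$. For a finite spanning
set $X$ of an $\F$-vector space $V$, the \emph{$X$-rank} of $v\in V$ is
the least number of elements of $X$ whose span contains $v$. Let $\Rm(X)$
be its maximum. A \emph{term} is a scalar multiple of an element of $X$.
The \emph{Segre product} of $X$ and $Y$ is
$X\ot Y=\{x\ot y\mid x\in X,\ y\in Y\}$.

Call $X$ an \emph{alphabet} if its elements are nonzero and pairwise
non-proportional. It is \emph{decomposable} if $X\subset V'\cup V''$ for
a nontrivial decomposition $V=V'\oplus V''$.

\begin{definition}\label{defc}
For an alphabet $X\subset V$ define subspaces
$0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_t=V$ as follows: $E_i$ is
the largest subspace $E\supsetneq E_{i-1}$ maximizing
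$|X\cap(E\setminus E_{i-1})|/\dim(E/E_{i-1})$. (A sum of maximizers is a
maximizer.) Put $d_i=\dim E_i/E_{i-1}$,
$M_i=|X\cap(E_i\setminus E_{i-1})|$, and
\[
 c(X)=\sum_i\frac{d_i}{\dim V}\log\frac{M_i}{d_i}.
\]
We say $X$ is \emph{semistable} if $t=1$. Then $c(X)=\log(|X|/\dim V)$.
\end{definition}

This is the Harder--Narasimhan filtration, or principal partition, of the
matroid $X$. By maximality, the ratios $M_i/d_i$ decrease, and
$X\cap E_i$ spans $E_i$. In particular $M_i\ge d_i$.

A \emph{format of order $n$} is a product
$X=X_1\ot\cdots\ot X_n\subset V=V_1\ot\cdots\ot V_n$ of indecomposable
alphabets with $2\le\dim V_j\le s$. For a format we always write
\[
 N=\dim V,\qquad c=c(X_1)+\dots+c(X_n).
\]
Each $c(X_j)$ is positive and there are finitely many possible factors,
so $c$ lies between two positive multiples of $n$. For
$K\subset[n]=\{1,\dots,n\}$, let $X_K\subset V_K$ be the product of the
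factors indexed by $K$, and let $N_K=\dim V_K$.

\begin{theorem}\label{main}
As $n\to\infty$, uniformly over all formats of order $n$,
\[
 \Rm(X)=(1+o(1))\frac Nc .
\]
Moreover, all but a fraction $o(1)$ of the elements of $V$ have $X$-rank
$(1+o(1))N/c$.
\end{theorem}

\begin{remark}
Nothing is lost by assuming indecomposability. A decomposition of a
factor splits the Segre product into a direct sum, over which ranks add,
and one-dimensional factors may be omitted. The theorem concerns growing
order only, and says nothing about a fixed order with growing sides.
\end{remark}

We write $\bH$ for Shannon entropy and $\bI$ for mutual information. For
an additive subgroup $W$ of a vector space put $\dim W=\log|W|$. Let
$M=q^s$, an upper bound for each $|X_j|$. Constants in $O(\cdot)$ depend
only on $q$, $s$ and any subscripts. All statements for large $n$ are
uniform in the format.

\subsection{Overview}
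In \S\ref{facts} we prove the lower bound, and show that $O(m)$ factors
can imitate one factor with alphabet $\{0,1\}^m$. In \S\ref{entropies} we
estimate the entropy of a sum of random terms, and deduce that
$q^{N-o(N)}$ tensors have the asserted rank. The upper bound for all
tensors is derived from this in \S\ref{all}. Special cases are worked out
in \S\ref{applications}. The entropy estimates use additive
combinatorics, and their proofs are deferred to \S\ref{proofs}.

\section{General facts about alphabets and their products}\label{facts}

\begin{proposition}\label{lower}
For each $\ep>0$, only a fraction $o(1)$ of the elements of $V$ have
$X$-rank at most $(1-\ep)N/c$.
\end{proposition}

\begin{proof}
In each $V_j$ take a basis adapted to the filtration, and give the
vectors of $E_i\setminus E_{i-1}$ the weight $\log(M_i/d_i)$. The weight
of a product vector is the sum of the weights of its factors. The product
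basis of $V$ has mean weight $c$. Fix $\delta>0$ and let $W$ be spanned
by its members of weight greater than $c+\delta n$. Chebyshev's
inequality gives $\dim W=o(N)$.

Since the ratios $M_i/d_i$ decrease, $W$ contains every element of $X$ of
weight greater than $c+\delta n$. For a given sequence of filtration
levels, of weight $w$, there are $q^w$ times as many elements of $X$ as
basis vectors. Hence $|X\setminus W|\le P:=Nq^{c+\delta n}$. For
$r=\lfloor(1-\ep)N/c\rfloor$, the number of vectors of rank at most $r$
is therefore at most $|W|(3qP/r)^r$. Its logarithm is at most
$(1-\ep+O(\delta)+o(1))N$. Take $\delta$ small.
\end{proof}

\begin{lemma}\label{bases}
Let $X\subset V$ be an indecomposable alphabet and let $\delta>0$. There
is a random basis $B\subset X$, equal to each basis contained in $X$ with
positive probability, such that the law $\mu$ of a uniform element of $B$
satisfies:
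\begin{enumerate}
\item $\bH(\mu)\ge\log\dim V+c(X)-\delta$;
\item\label{stable} $\mu(E)<\dim E/\dim V$ for every subspace
$0\ne E\ne V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Edmonds' theorem \cite{Edm}, a nonnegative weighting of a matroid is a
convex combination of indicators of bases if its total is the rank and
each subset has weight at most its rank. Apply this to the constant
weighting $d_i/M_i$ of $X\cap(E_i\setminus E_{i-1})$, viewed in
$E_i/E_{i-1}$. The union over $i$ of the resulting random bases is a
random basis of $V$ with $\bH(\mu)=\log\dim V+c(X)$. With small positive
probability replace it by a uniformly chosen basis. This gives (i).

Every basis has at most $\dim E$ elements in $E$. If equality held for
all bases in $X$, then $X\setminus E$ would have rank at most
$\dim V-\dim E$, and $X$ would be decomposable. This gives (ii).
\end{proof}

Given $\delta$, fix such a measure for each possible factor, and let
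$\mu$ also denote the product measure on a format. For a subspace
$I\subset V^*$ put $\dens I=\dim I/N$. A product of the random bases is a
basis of $V$, and $I$ vanishes on at most $N-\dim I$ of its elements. Thus
\begin{equation}\label{escape}
 \mu(X\setminus I^\perp)\ge\dens I .
\end{equation}

The next lemma adapts the covering construction of \cite{Kir}.

\begin{lemma}\label{layers}
For $\delta>0$ there is $C_\delta\ge2$ with the following property.
Suppose $m\ge C_\delta$ and $|K|\ge C_\delta m$. Let $Y$ span a space
$U$, and let $\Lambda\subset\F$ have two elements.
\begin{enumerate}
\item\label{laycount} If $\F^m\ot U$ has at least $q^{\alpha m}$ elements
of $(\Lambda^m\ot Y)$-rank at most $R$, where $\alpha\ge0$, then
$V_K\ot U$ has at least $q^{(1-\delta)\alpha N_K}$ elements of
$(X_K\ot Y)$-rank at most $RN_K/m$.
\item\label{layrank}
$\Rm(X_K\ot Y)\le \frac{N_K}{m}\Rm(\{0,1\}^m\ot Y)+\delta N_K\Rm(Y)$.
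\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=|K|$. In each factor choose a basis from the alphabet, and one
further element $x$ of the alphabet. It has at least two nonzero
coordinates. After rescaling the basis, $x=e_1+e_0+x'$, where $x'$ is a
combination of the basis vectors other than $e_0,e_1$. Give $e_1$ height
$2$, $e_0$ height $1$, and the others height $0$. Call the product basis
vectors of $V_K$ \emph{words}, and add heights over the factors. A
\emph{child} of a word is obtained by changing one $e_1$ to $e_0$.

Declare each word a \emph{center} independently with probability
$\tau=\delta/4$. The number of centers of which a uniform random word is
a child is a sum of $k$ independent indicators, with mean at least
$\tau k/s$. Call a word \emph{poor} if this number is below $\tau k/(2s)$.
By Chebyshev's inequality we may fix the centers so that centers and poor
words together form a fraction at most $\tau+4s/(\tau k)$ of the words.

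As long as some unused center has $m$ children which are not centers and
lie in no earlier block, make these $m$ words a \emph{block} and mark the
center as used. At most $N_K/m$ centers get used. Suppose $u$ words
remain which are not poor, not centers, and in no block. Counting pairs
of a center and a remaining child gives
\[
 u\,\frac{\tau k}{2s}\le mN_K+k\,\frac{N_K}{m}.
\]
So for $C_\delta$ large, the blocks cover all but $\delta N_K$ words.
Their number $t$ is between $(1-\delta)N_K/m$ and $N_K/m$. Order them by
decreasing height.

Take a block and $b\in\{0,1\}^m$. In its center, replace $e_1$ by $x$ at
the positions of the children selected by $b$. The resulting term has
coefficient $1$ at the center and coefficients $b$ on the block. All
other words occurring in it are at least two units lower than the center.
So it has coefficient zero on all earlier blocks and their centers.

Write $\Lambda=\{\lambda_0,\lambda_1\}$. Define $\pi_i\colon V_K\to\F^m$
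by taking $\lambda_1-\lambda_0$ times the coefficients on block $i$, and
adding $\lambda_0$ times the coefficient of its center to each entry.
Then every $a\in\Lambda^m$ equals $\pi_i(v)$ for a term $v$ killed by
$\pi_1,\dots,\pi_{i-1}$. Hence every $\sigma\in\F^m\ot U$ has a lift
under $\pi_i\ot\mathrm{Id}$, of no larger rank, which is killed by the
earlier maps.

For (i), fix such lifts. The sum of the lifts of
$\sigma_1,\dots,\sigma_t$ determines $\sigma_1$, then $\sigma_2$, and so
on. For (ii), take $\lambda_0=0$, $\lambda_1=1$, and clear the blocks of
a given tensor in order by subtracting lifts. Each remaining word costs
at most $\Rm(Y)$.
\end{proof}

\section{Entropies of sums of random terms}\label{entropies}

From now on let $\Lambda=\{0,1\}$ if $p=2$, and $\Lambda=\{1,-1\}$
otherwise.

For $I\subset V^*$ and $K\subset[n]$, let $I_K\subset V_{[n]\setminus K}^*$
be the largest subspace with $V_K^*\ot I_K\subset I$. The
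\emph{influence} of the $j$-th factor on $I$ is
\[
 \Inf_j(I)=\dens I-\dens I_{\{j\}},
\]
each density being taken in its own ambient space. The first proposition
says that in a short sum each term contributes entropy about $c$, and
that a quotient with small influences retains its share of this.

\begin{proposition}\label{short}
For $\delta,\eta>0$ there are $\rho,\theta>0$ such that the following
holds for large $n$. Suppose $m\ge\eta n$, $n\le r\le\rho N$, and
$I\subset V^*$ satisfies $\sum_j\Inf_j(I)\le\theta n$. Choose
$a_i\in\F_p^m$ uniformly and $x_i\in X$ according to $\mu$, all
independently. Then
\[
 \bH\Bigl(\sum_{i=1}^r a_i\ot x_i \bmod \F^m\ot I^\perp\Bigr)
 \ge r\bigl(c\dens I-O(\delta)n\bigr).
\]
\end{proposition}

Making all the terms agree in a few random factors removes the hypothesis
on influences.

\begin{proposition}\label{source}
Let $\delta,\eta>0$, and let $\kappa$ be a sufficiently large integer.
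For large $n$ and $\eta n\le m\le n$ there is a random tensor
$Z\in\F^m\ot V$, always of $(\Lambda^m\ot X)$-rank at most
$\lceil mN/(\kappa c)\rceil$, such that for every additive subgroup $W$,
\[
 \kappa\,\bH(Z\bmod W)+\dim W\ge(1-O(\delta))\,mN .
\]
\end{proposition}

The next proposition passes from short sums to sums of nearly full
entropy. It is essential that $L$ does not depend on $D$.

\begin{proposition}\label{fill}
Let $\delta>0$ and $\kappa\in\mathbb N$. Let $L$ be large in terms of
these, and $D$ large in terms of $L$. Suppose a random vector $Z\in\F^D$
satisfies
\begin{equation}\label{balanced}
 \kappa\,\bH(Z\bmod W)+\dim W\ge(1-\delta)D
\end{equation}
for all additive subgroups $W$. Take copies $Z_j$ of $Z$ and uniform
$a_j\in\Lambda^L$, all independent. Then
\[
 \bH\Bigl(\sum_{j=1}^{(\kappa+1)L}a_j\ot Z_j\Bigr)\ge(1-2\delta)LD .
\]
\end{proposition}

These three propositions are proved in \S\ref{proofs}.

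\begin{corollary}\label{many}
Let $\ep,\delta>0$. For large $n$, at least $q^{(1-\delta)N}$ elements of
$V$ have $X$-rank at most $(1+\ep)N/c$.
\end{corollary}

\begin{proof}
We may assume $\ep,\delta$ are small, and it suffices to obtain errors
$O(\ep)$ and $O(\delta)$. Put $m=\lfloor\ep n/C_\delta\rfloor$ and
$\eta=\ep/(2C_\delta)$. Choose $\kappa\ge1/\ep$ as in
Proposition~\ref{source}, and then a large constant $L\ge C_\delta$.
Split $[n]=K_0\sqcup K_1\sqcup K_2$ with $|K_1|=\lceil C_\delta L\rceil$
and $|K_2|=\lceil\ep n\rceil$. The invariant $c'$ of the format $X_{K_0}$
is at least $(1-O(\ep))c$.

Propositions~\ref{source} and~\ref{fill} give a random element of
$\F^L\ot\F^m\ot V_{K_0}$ of entropy at least $(1-O(\delta))LmN_{K_0}$.
The logarithm of the size of its support is at least as large. Each
element of the support has $(\Lambda^L\ot\Lambda^m\ot X_{K_0})$-rank at
most
\[
 (\kappa+1)L\Bigl\lceil\frac{mN_{K_0}}{\kappa c'}\Bigr\rceil
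 \le(1+O(\ep))\frac{LmN_{K_0}}{c}.
\]
Apply Lemma~\ref{layers}\ref{laycount} twice, to replace $\F^L$ by
$V_{K_1}$ and $\F^m$ by $V_{K_2}$.
\end{proof}

\section{Ranks of arbitrary tensors}\label{all}

The set in Corollary~\ref{many} may still be a very small part of $V$. We
enlarge it by a subspace spanned by few terms, whose cost will be shared
among many slices of one tensor.

In this section $\mu$ is the product measure obtained from
Lemma~\ref{bases} with $\delta=1$. For $\psi\in V^*$ put
$\wt(\psi)=\mu\{x\mid\psi(x)\ne0\}$.

\begin{lemma}\label{weights}
There are $\beta>1$ and $C>0$, depending only on $q,s$, such that
$\|\psi\|:=N\wt(\psi)^\beta$ satisfies $\|\psi\|\ge1$ for $\psi\ne0$, and
\[
 \sum_{\psi\ne0}\exp(-C\|\psi\|)\le1 .
\]
\end{lemma}

\begin{proof}
Let $d=\dim V_1$, and for $y\in X_1$ let $\psi_y$ be the contraction of
$\psi$ with $y$. Choose a basis $y_1,\dots,y_d\in X_1$ successively, with
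$w_i=\wt(\psi_{y_i})$ minimal subject to
$y_i\notin\langle y_1,\dots,y_{i-1}\rangle$. Put $w_0=0$, and let $\Pi_i$
be the measure of $X_1\setminus\langle y_1,\dots,y_{i-1}\rangle$. The
$w_i$ are nondecreasing, and
\[
 \wt(\psi)\ge\sum_i(w_i-w_{i-1})\Pi_i .
\]
We have $\Pi_1=1$, and $\Pi_i>(d-i+1)/d$ for $i\ge2$ by
Lemma~\ref{bases}\ref{stable}. There are finitely many possibilities, so
we can fix $\beta>1$ and $\tau>0$ with $d\Pi_i^\beta\ge(1+\tau)(d-i+1)$
whenever $i\ge2$. By Minkowski's inequality,
\[
 \Bigl(\sum_iw_i^\beta\Bigr)^{1/\beta}
 \le\sum_i(w_i-w_{i-1})(d-i+1)^{1/\beta}\le d^{1/\beta}\wt(\psi).
\]
Thus $\|\psi\|\ge\sum_i\|\psi_{y_i}\|$. Induction from $n=0$, where
$V=\F$, gives $\|\psi\|\ge1$ for $\psi\neq0$. If only one $\psi_{y_i}$ is
nonzero, it is the last, and
$\|\psi\|\ge(1+\tau)\|\psi_{y_d}\|\ge\|\psi_{y_d}\|+\tau$.

Let $\Phi$ be the sum in the statement, and $\Phi'$ the same sum with the
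first factor omitted. The basis and the contractions determine $\psi$, so
\[
 \Phi\le M^s\bigl(\exp(-C\tau)\Phi'+\Phi'^2+\dots+\Phi'^s\bigr).
\]
Choose $C$ with $\exp(-C\tau)\le1/(2M^s)$ and $q\exp(-C)\le1/(2sM^s)$.
Then $\Phi\le1/(2sM^s)$ for all $n$, by induction.
\end{proof}

\begin{lemma}\label{enlarge}
For $\ep,\gamma>0$ there is $\delta>0$ such that the following holds for
large $n$. If $\Sigma\subset V$ and $|\Sigma|\ge q^{(1-\delta)N}$, then
$|\Sigma+W|\ge(1-\ep)q^N$ for some subspace $W$ spanned by at most
$\lceil\gamma N\rceil$ terms.
\end{lemma}

\begin{proof}
Fix a nontrivial additive character $\chi$ of $\F$, and let
$f(\psi)=|\EE_{v\in\Sigma}\chi(\psi(v))|^2\le1$. By Parseval's identity,
$\sum_\psi f(\psi)\le q^{\delta N}$. Parseval and Cauchy--Schwarz,
applied to the sum of uniform elements of $\Sigma$ and $W$, give
\[
 q^N/|\Sigma+W|\le\sum_{\psi\in W^\perp}f(\psi).
\]
Let $W$ be spanned by $\lceil\gamma N\rceil$ independent samples from
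$\mu$. The expectation of the right side is at most
$1+\sum_{\psi\ne0}f(\psi)\exp(-\gamma N\wt(\psi))$.

Choose $w>0$ with $Cw^{\beta-1}\le\gamma/2$. The $\psi$ with
$\wt(\psi)>w$ contribute at most $q^{\delta N}\exp(-\gamma wN)$, which is
$o(1)$ for $\delta$ small. For the other nonzero $\psi$,
Lemma~\ref{weights} gives
\[
 \gamma N\wt(\psi)\ge C\|\psi\|+\tfrac\gamma2N^{1-1/\beta},
\]
so they also contribute $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{lower}, only the upper bound on $\Rm(X)$ remains. Let
$f(n)$ be the maximum of $c\,\Rm(X)/N$ over formats of order $n$. Fix a
small $\ep>0$, let $n$ be large, and take $K\subset[n]$ of size
$\lceil\ep n\rceil$. Let $X'\subset V'$ be the product of the other
factors, with invariants $n',N',c'$. Put $m=\lfloor\ep n/C_\ep\rfloor$
and $\gamma=\ep^2/C_\ep$.

Let $\Sigma\subset V'$ be the set of vectors of rank at most
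$(1+\ep)N'/c'$. By Corollary~\ref{many} and Lemma~\ref{enlarge}, there is
$W$ spanned by at most $\lceil\gamma N'\rceil$ terms such that $\Sigma+W$
has density at least $1-\ep$ in $V'$.

Consider any $T=\sum_{i=1}^me_i\ot T_i\in\F^m\ot V'$. Averaging over
$v\in V'$, we find $v$ such that $T_i-v=\sigma_i+w_i$, with
$\sigma_i\in\Sigma$ and $w_i\in W$, for all $i$ outside a set $J$ of size
at most $\ep m$. Then
\[
 T=(1,\dots,1)\ot v+\sum_{i\in J}e_i\ot(T_i-v)
   +\sum_{i\notin J}e_i\ot\sigma_i+\sum_{i\notin J}e_i\ot w_i .
\]
For the last sum we use the elementary half of the description of rank by
the space of slices \cite[Thm.~2.5]{BL}. Its slices lie in $W$, so
expanding them in the spanning terms $x_j$ writes it as
$\sum_ja_j\ot x_j$. Each $a_j\in\F^m$ is a combination of at most $q$
vectors of $\{0,1\}^m$. Therefore
\[
 \Rm(\{0,1\}^m\ot X')\le(1+\ep m)\Rm(X')+(1+\ep)\frac{mN'}{c'}
   +q\lceil\gamma N'\rceil .
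\]
The last summand is $O(\ep)mN'/c'$, and $c\le(1+O(\ep))c'$. Now
Lemma~\ref{layers}\ref{layrank} gives
\[
 f(n)\le1+O(\ep)+O(\ep)f(n')
\]
for all large $n$. For $\ep$ small the coefficient of $f(n')$ is below
$1/2$, so $f$ is bounded. The same inequality then gives
$\limsup f(n)\le1+O(\ep)$. Let $\ep\to0$.
\end{proof}

\section{Applications to tensors, normal forms and codes}
\label{applications}

\begin{corollary}\label{tensors}
Let $2\le s_1,\dots,s_n\le s$. As $n\to\infty$, the maximal tensor rank in
$\F_q^{s_1}\ot\cdots\ot\F_q^{s_n}$, and the rank of almost every tensor,
is
\[
 (1+o(1))\,\frac{s_1\cdots s_n}
 {\sum_j\log_q\frac{q^{s_j}-1}{(q-1)s_j}} .
\]
\end{corollary}

\begin{proof}
Let $X_j$ contain one vector from each line of $\F^{s_j}$. It is
indecomposable, and it is semistable because $(q^d-1)/d$ increases
with $d$.
\end{proof}

Let $k$ be prime. A \emph{polynomial normal form} of a function
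$\F_k^n\to\F_k$ writes it as a linear combination of products
$\prod_{j=1}^n(x_j+d_j)^{m_j}$, with $d_j\in\F_k$ and $0\le m_j<k$. The
\emph{length} of the function is the least number of products needed.

\begin{corollary}\label{pnf}
For each prime $k$, the maximal length of a function $\F_k^n\to\F_k$ is
\[
 (1+o(1))\,\frac{k^n}{n\log_k(k-1+1/k)} .
\]
\end{corollary}

\begin{proof}
The alphabet consists of $k^2-k+1$ monic polynomials in a space of
dimension $k$. The subspace $E_1$ is invariant under $x\mapsto x+1$,
which acts by a single Jordan block. So $E_1$ is the space of polynomials
of degree less than some $d$. Its ratio $(1+k(d-1))/d$ increases with
$d$, so the alphabet is semistable. In a decomposition both summands
would have ratio $k-1+1/k$, which is impossible in dimension less than
$k$.
\end{proof}

\begin{corollary}\label{codes}
Let $\cC$ be a linear code over $\F_q$ of dimension $d\ge2$, whose
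generator matrix has as columns an indecomposable alphabet $X$. Then the
dual of the product code $\cC^{\ot n}$ has covering radius
$(1+o(1))d^n/(c(X)n)$. This is asymptotic to the sphere-covering bound if
and only if $X$ is semistable.
\end{corollary}

\begin{proof}
The least weight of a word with a given syndrome is the $X^{\ot n}$-rank
of the syndrome. The sphere-covering bound is
$(1+o(1))d^n/(n\log(|X|/d))$. By strict concavity of the logarithm,
$c(X)\le\log(|X|/d)$, with equality exactly when $t=1$ in
Definition~\ref{defc}.
\end{proof}

\begin{example}
In $\F_2^4$ take the seven nonzero vectors of a hyperplane, and two
vectors outside it. Then
$c(X)=\frac34\log_2\frac73+\frac14<\log_2\frac94$, so the sphere-covering
bound is missed by a constant factor.
\end{example}

\section{Proofs of the propositions in \S\ref{entropies}}\label{proofs}

\subsection{Subgroups from small doubling}
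For a random vector $Y$ and a subgroup $S$ put
\[
 \Delta(Y;S)=2\bH(Y\bmod S)+\dim S-\bH(Y).
\]
This is twice the entropic Ruzsa distance from $Y$ to the uniform
distribution on $S$. Since $\bH(Y)\le\dim S+\bH(Y\bmod S)$,
\begin{equation}\label{delta1}
 \bH(Y\bmod S)\le\Delta(Y;S),\qquad |\dim S-\bH(Y)|\le\Delta(Y;S).
\end{equation}
Since $\bH(Y)\le\dim(S\cap S')+\bH(Y\bmod S)+\bH(Y\bmod S')$,
\begin{equation}\label{delta2}
 \dim S'/(S\cap S')\le\Delta(Y;S')+\bH(Y\bmod S).
\end{equation}
We use the entropic polynomial Freiman--Ruzsa theorem.

\begin{theorem}[{Gowers, Green, Manners, Tao \cite[Thm.~1.3]{GGMT2}}]
\label{pfr}
Let $A,B$ be independent random vectors in a finite $\F_p$-vector space.
There is a subgroup $S$ with
\[
 \Delta(A;S)\le C_p\bigl(\bH(A-B)-\tfrac12\bH(A)-\tfrac12\bH(B)\bigr),
\]
where $C_p$ depends only on $p$.
\end{theorem}

The following lemma combines it with the entropic
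Balog--Szemer\'edi--Gowers argument of \cite{Tao,GGMT1}. Applying
Theorem~\ref{pfr} where successive conditional entropies stabilize is an
idea used for Reed--Muller codes in \cite{ASSV}.

\begin{lemma}\label{subgroup}
Let $A,B$ be random vectors and $T$ a random variable. There is a
subgroup $S$, determined by $(T,A+B)$, such that the conditional law of
$A$ satisfies
\begin{multline*}
 \EE\,\Delta\bigl((A\mid T,A+B);S\bigr)\\
 \le C_p\bigl(3\bI(A;B\mid T)+2\bH(A+B\mid T)-\bH(A\mid T)-\bH(B\mid T)\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
We may fix $T$. Let $(A_1,B_1)$, $(A_2,B_2)$ be copies of $(A,B)$ with a
common sum $Q$, independent given $Q$. Put $P=A_1-B_2=A_2-B_1$.
Submodularity gives
\[
 \bH(P)+\bH(P,A_1,B_1)\le\bH(P,A_1)+\bH(P,B_1)\le2\bH(A)+2\bH(B).
\]
Here $\bH(P,A_1,B_1)=2\bH(A,B)-\bH(Q)$, so
$\bH(P\mid Q)\le2\bI(A;B)+\bH(Q)$. Also
$\bH(A\mid Q)=\bH(B\mid Q)=\bH(A,B)-\bH(Q)$. Apply Theorem~\ref{pfr} to
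$A_1,B_2$ for each value of $Q$, and average.
\end{proof}

We will twice use the following consequence of $\ln(1+y)\le\sqrt y$:
\begin{equation}\label{product}
 \prod_{i=1}^k(1+x/i)\le\exp(2\sqrt{kx})\qquad(x\ge0).
\end{equation}

\subsection{Short sums}
The next lemma controls the points of $X$ in a subspace of small
dimension. It uses Petridis' proof of Pl\"unnecke's inequality
\cite{Pet}, which was carried over to algebras by Lecouvey \cite{Lec}. We
view $I_K$ as a space of functions on $X$ which ignore the factors in $K$.

\begin{lemma}\label{container}
For $\delta,C>0$ there is $k$ such that the following holds for large
$n$. Let $I\subset V^*$, $G\subset[n]$ and $\cC\subset X$, and suppose
$\dim I|_{\cC}\le Cr$, where $r\ge1$. Then there are $K\subset G$ and
$\cL\subset\cC$ with
\[
 |K|\le k,\qquad |\cL|\le q^{\delta n}M^{n-|G|}r,\qquad
 \dim I_K|_{\cC\setminus\cL}\le\delta r .
\]
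\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $\exp(2\sqrt\lambda)<q^\delta$. Put
$\vartheta=\delta\lambda/M$ and $k=\lceil C/\vartheta\rceil$. We work in
the algebra of functions $\cC\to\overline{\F}$, and extend scalars
accordingly. A product of subspaces means the span of the products.

For each $j$ choose a linear form $\alpha_j$ over $\overline\F$ with no
zero on $X_j$. Let $A_j$ be the space of functions
$\ell(x_j)/\alpha_j(x_j)$, with $\ell$ linear. It contains $1$ and
separates the elements of $X_j$. So it generates the algebra $B_j$ of all
functions of $x_j$, and $\dim B_j\le M$. Let $W_K$ be the space of
functions $f/\prod_{j\notin K}\alpha_j$ on $\cC$, with $f\in I_K$. For
$j\notin K$,
\[
 W_{K\cup j}\subset W_{K\cup j}A_j\subset W_K .
\]
Starting from $K=\emptyset$, add an index of $G$ to $K$ whenever this
lowers $\dim W_K$ by more than $\vartheta r$. This stops with $|K|\le k$.
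Put $W=W_K$ and $J=G\setminus K$. For $j\in J$ write $W=W_{K\cup j}+E$
with $\dim E\le\vartheta r$. The space $W+EB_j$ is stable under $A_j$,
hence under $B_j$. Thus $\dim WB_j\le\dim W+M\vartheta r$.

For a subspace $Y$ define
\[
 \phi(Y)=\sum_{j\in J}(\dim YB_j-\dim Y)-\lambda n\dim Y .
\]
This function is submodular and invariant under multiplication by units.
Let $W'$ minimize it among the subspaces of $W$. From
$-\lambda n\dim W'\le\phi(W')\le\phi(W)$ we obtain
$\dim W/W'\le M\vartheta r/\lambda=\delta r$. For any subspace $Y$ and
unit $u$,
\[
 \phi(Y+uW')\le\phi(Y)+\phi(W')-\phi(u^{-1}Y\cap W')\le\phi(Y).
\]
For $P\subset J$, the algebra $B_P=\prod_{j\in P}B_j$ is spanned by
units, as $\overline\F$ is infinite. Hence $\phi(W'B_P)\le\phi(0)=0$. If
$|J\setminus P|=i>0$, it follows that some $j\in J\setminus P$ has
$\dim W'B_{P\cup j}\le(1+\lambda n/i)\dim W'B_P$. Adding indices one at a
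time and using \eqref{product},
\[
 \dim W'B_J\le Cr\exp(2n\sqrt\lambda).
\]

Let $\cL$ be the set of points of $\cC$ at which $W'$ does not vanish.
Distinct values of $(x_j)_{j\in J}$ on $\cL$ give nonzero elements of
$W'B_J$ with disjoint supports. Hence $|\cL|\le M^{n-|G|+k}\dim W'B_J$,
which gives the bound on $|\cL|$ for large $n$. Finally,
$W|_{\cC\setminus\cL}$ is a quotient of $W/W'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{short}]
Let $Z$ denote the sum modulo $\F^m\ot I^\perp$, and let
$Y_1,\dots,Y_m\in V/I^\perp$ be its slices. Given the $x_i$, these are
independent and uniform in the subgroup $U$ generated by the images of
the $x_i$. We first find a small subgroup containing $U$ which is almost
determined by $Z$.

The numbers $h_l=\bH(Y_{l+1}\mid Y_1,\dots,Y_l)$ are nonincreasing, and
$lh_l\le\bH(Y_1,\dots,Y_l)\le r(n\log M+l)$. So there is $l$ with
$m/2\le l\le m-2$, $h_l=O_\eta(r)$ and $h_l-h_{l+1}=O_\eta(r/n)$. Apply
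Lemma~\ref{subgroup} with $T=(Y_1,\dots,Y_l)$, $A=Y_{l+1}$ and
$B=Y_{l+2}$. Given $T$, the vectors $A$, $B$, $A+B$ have the same law, so
the right side is $3C_p(h_l-h_{l+1})$. Given $T$, $A+B$ and the $x_i$,
the vector $A$ is still uniform in $U$. By \eqref{delta1} we obtain a
subgroup $S$, determined by $Z$, with
\[
 \EE\dim S=O_\eta(r),\qquad
 \EE\dim(S+U)/S\le\bH(A\bmod S\mid T,A+B)=O_\eta(r/n).
\]
Given $S$, the group $S+U$ is specified by listing $O(\dim(S+U)/S)$
elements of $X$. Hence
\begin{equation}\label{advice}
 \bH(S+U)\le\bH(Z)+O_\eta(r).
\end{equation}

Let $\cC$ be the set of $x\in X$ whose image lies in $S+U$. It contains
all the $x_i$, and $\dim I|_\cC=O(\dim(S+U))$. By Markov's inequality
there is $C=C(\delta,\eta)$ such that $\dim I|_\cC\le Cr$ with
probability at least $1-\delta$. Take $k$ from Lemma~\ref{container}, and
put
\[
 G=\{j\mid\Inf_j(I)\le\delta s^{-2k}\},\qquad
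 \theta=\delta^2s^{-2k},\qquad\rho=\delta s^{-k}.
\]
Then $n-|G|\le\delta n$. When $\dim I|_\cC\le Cr$, choose $K$ and $\cL$
by Lemma~\ref{container}, as functions of $S+U$. Otherwise put
$\cL=\emptyset$.

We claim $\cL$ contains many of the $x_i$. If $I'\subset I$ and their
densities differ by $\tau$, then those of $I'_{\{j\}}$ and $I_{\{j\}}$
differ by at most $s^2\tau$. Taking $I'=V_K^*\ot I_K$ gives
\[
 \dens I-\dens I_{K\cup j}\le\Inf_j(I)+s^2(\dens I-\dens I_K).
\]
So $\dens I_K\ge\dens I-\delta$ for every $K\subset G$ with $|K|\le k$.
Fix such a $K$. The subspace of $I_K$ vanishing at $x_1,\dots,x_{i-1}$
has density at least $\dens I-2\delta$, because $rs^k/N\le\delta$. By
\eqref{escape}, $x_i$ imposes a new condition with at least this
conditional probability. Hoeffding's inequality and a union bound over at
most $(n+1)^k$ sets now show that, with probability $1-o(1)$,
\[
 \dim I_K|_{\{x_1,\dots,x_r\}}\ge(\dens I-3\delta)r
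\]
for all these $K$ at once. Thus, with probability at least
$1-\delta-o(1)$, at least $(\dens I-4\delta)r$ indices $i$ have
$x_i\in\cL$.

Let $\cL'$ consist of the $x\in\cL$ with $\mu(x)\le q^{-c+2\delta n}/N$.
By Lemma~\ref{bases}(i) and Chebyshev's inequality, each $x_i$ satisfies
this inequality with probability $1-o(1)$. Therefore
\[
 \sum_i\Pr(x_i\in\cL')\ge(\dens I-O(\delta))r,\qquad
 \mu(\cL')\le q^{-c+O(\delta)n}.
\]
Data processing, applied to the event $x_i\in\cL'$, gives
$\bI(x_i;\cL')\ge\Pr(x_i\in\cL')(c-O(\delta)n)-1$. Since the $x_i$ are
independent, $\sum_i\bI(x_i;\cL')\le\bH(\cL')\le\bH(S+U)$. Conclude by
\eqref{advice}.
\end{proof}

\subsection{Arbitrary quotients}
For $I\subset V^*$ and $y\in X_K$, let $I[y]\subset V_{[n]\setminus K}^*$
be the space of contractions of elements of $I$ with $y$.

\begin{lemma}\label{increment}
There is $\gamma>0$, depending only on the chosen random bases, such that
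for $y\in X_j$ distributed according to $\mu$,
\[
 \EE\dens I[y]\ge\dens I+\gamma\Inf_j(I).
\]
\end{lemma}

\begin{proof}
For a basis $B\subset X_j$ with dual basis $(y^*)$, the space $I$ is
contained in $\bigoplus_{y\in B}y^*\ot I[y]$. Let $\xi_B$ be its
codimension there, and let $\xi=\max_B\xi_B$. We have
$\EE\dens I[y]-\dens I=\EE\xi_B/N$, and every basis has positive
probability. So it suffices to prove $N\Inf_j(I)=O(\xi)$.

Fix a basis $B$. For $y\in B$, the space $Q_y=\{f\mid y^*\ot f\in I\}$
has codimension at most $\xi$ in $I[y]$. Suppose $x\in X_j$ and
$y^*(x)\ne0$. Then $Q_y\subset I[x]$. Exchanging $y$ for $x$ gives a
basis, so $\dim I[x]\le\dim I[y]+\xi$. Thus $Q_y$ has codimension at most
$2\xi$ in $I[x]$.

Join $y,y'\in B$ by an edge if both occur in the expansion of some
$x\in X_j$. Then $Q_y\cap Q_{y'}$ has codimension at most $2\xi$ in each
of $Q_y$, $Q_{y'}$. The graph is connected, since $X_j$ is
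indecomposable. Intersecting along a spanning tree, we see that
$I_{\{j\}}=\bigcap_yQ_y$ has codimension at most $2s\xi$ in each $I[y]$,
$y\in B$. Summing over $y\in B$ gives $N\Inf_j(I)\le2s^2\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{source}]
Let $m'=\lfloor m/p\rfloor$. Every element of $\F_p$ is a sum of $p$
elements of $\Lambda$. So summing coordinates in groups of $p$ gives a
linear map $\F^m\to\F^{m'}$ which takes $\Lambda^m$ onto $\F_p^{m'}$. Fix
a distribution on $\Lambda^m$ whose image is uniform.

Let $\Gamma$ be generated by the scalars $\F^*$ together with
$GL_m(\F_2)$ if $p=2$, or with the signed permutation matrices if $p$ is
odd. It preserves $\Lambda^m$ up to scalars, and its additive span is the
algebra of all $m\times m$ matrices over $\F$.

Take $\rho,\theta$ from Proposition~\ref{short} for $\delta$ and
$\eta/(2p)$, and put $k_0=\lceil1/(\gamma\theta\delta)\rceil$. Choose a
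size uniformly in $\{0,\dots,k_0-1\}$, a uniform set $K\subset[n]$ of
that size, $y\in X_K$ according to $\mu$, and a uniform $g\in\Gamma$.
With $r=\lceil mN/(\kappa c)\rceil$, put
\[
 Z=\sum_{i=1}^r ga_i\ot y\ot x_i .
\]
Here the $a_i$ are independent samples from the fixed distribution on
$\Lambda^m$, and the $x_i\in X_{[n]\setminus K}$ are independent samples
from $\mu$. For large $\kappa$ and $n$ we have
$n\le r\le\rho Ns^{-k_0}$.

The function $W\mapsto\kappa\bH(Z\bmod W)+\dim W$ on subgroups is
submodular and $\Gamma$-invariant. Its minimizers are closed under sums,
so the largest one is $\Gamma$-invariant. It therefore has the form
$W=\F^m\ot I^\perp$ for a subspace $I\subset V^*$, and we need only treat
this case.

Contract $I$ successively in random distinct factors, with random
elements of the alphabets. Densities lie in $[0,1]$, so
Lemma~\ref{increment} shows that $\EE\dens I[y]\ge\dens I$, and that the
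average influence of a factor on $I[y]$ has expectation at most
$1/(\gamma k_0)$. Hence this average is at most $\theta$ with probability
at least $1-\delta$.

Given $g,K,y$, the class of $Z$ modulo $W$ determines $\sum_ia_i\ot x_i$
modulo $\F^m\ot I[y]^\perp$. Project $\F^m$ to $\F^{m'}$ and apply
Proposition~\ref{short}. Omitting the factors in $K$ changes $c$ by
$O(k_0)$, so
\[
 \bH(Z\bmod W)\ge r\bigl(c\dens I-O(\delta)n\bigr).
\]
Since $\kappa rc\ge mN$ and $\dim W=(1-\dens I)mN$, the result follows.
\end{proof}

\subsection{Sums of nearly full entropy}
The proof of Proposition~\ref{fill} is an entropic counterpart of the
stationarity arguments for secant varieties, see \cite{BC}. We need one
more lemma, which combines the Caro--Wei random ordering argument with
the polynomial method.

\begin{lemma}\label{packing}
Let $\nu$ be a probability measure on $\F^D$, let $S$ be a subgroup, and
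let $\Omega$ be the part of the support of $\nu$ in one coset of $S$. For
each $z\in\Omega$ let $S_z\subset S$ be a subgroup with
$\dim S/S_z\le\xi$. Then
\[
 \sum_{z\in\Omega}\frac{\nu(z)}{\nu(z+S_z)}\le q^{O(\sqrt{\xi D})}.
\]
\end{lemma}

\begin{proof}
Give each $z\in\Omega$ an independent exponential time of rate $\nu(z)$,
and select $z$ if it comes first in $\Omega\cap(z+S_z)$. The left side is
the expected number of selected points. On the coset, the indicator of
$z+S_z$ agrees with a polynomial over $\F_p$ of degree $O(\xi)$ in $O(D)$
variables. If $z$ is selected, this polynomial is $1$ at $z$ and $0$ at
all earlier points. So the polynomials of the selected points are
linearly independent. By \eqref{product}, the space of polynomials of
this degree has dimension $q^{O(\sqrt{\xi D})}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fill}]
For $l\le L$ and $b\le(\kappa+1)L$, let $T_{l,b}$ consist of the first
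$l$ slices of $\sum_{j\le b}a_j\ot Z_j$. Put
\[
 F(l,b)=\bH(T_{l,b}),\qquad h(l,b)=F(l+1,b)-F(l,b),\qquad
 u(l,b)=\bH(Z_1\mid T_{l,b}).
\]
Conditioning on one pair $(a_j,Z_j)$ replaces $b$ by $b-1$. So all three
functions are nondecreasing in $b$. Also $0\le h,u\le D$, and
\begin{equation}\label{step}
 F(l,b)-F(l,b-1)=\bI(T_{l,b};a_b,Z_b)\ge\bH(Z)-u(l,b).
\end{equation}

Fix a small $\ep>0$. Put $k=\lceil1/\ep\rceil$ and $t_1=k2^k$. Choose
$b_1>t_1$ such that for $b\ge b_1$, prescribing at most $t_1$ of $b$ fair
coins changes the law of the number of heads by at most $\ep$ in total
variation. Call $(l,b)$ \emph{good} if $b\ge b_1$ and
$u(l,b)-u(l,b-t_1)\le\ep D/t_1$. For each $l$, at most $b_1+t_1^2/\ep$
values of $b$ are not good. We claim that for good $(l,b)$ with $l<L$,
\begin{equation}\label{claim}
 F(l,b)-F(l,b-1)\ge\frac{(1-\delta)D-h(l,b)}{\kappa}-O(\sqrt\ep\,D).
\end{equation}

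Assume \eqref{claim} for the moment. Start at $(0,b_0)$ with
$0\le b_0<L$. Repeat $L$ times the following: increase $b$ by $\kappa$ in
unit steps, then increase $l$ by one. Averaging over $b_0$, some such
path has only $O_\ep(\kappa)$ steps in $b$ which end at pairs that are
not good. Since $h$ is nondecreasing in $b$, each round without such a
step increases $F$ by at least $(1-\delta)D-O(\kappa\sqrt\ep\,D)$. The
other rounds do not decrease it. Hence
\[
 F(L,(\kappa+1)L)\ge\bigl(1-\delta-O(\kappa\sqrt\ep)\bigr)LD-O_\ep(\kappa D).
\]
Taking $\ep$ small, and then $L$ large, proves the proposition.

It remains to prove \eqref{claim}. Write $T=T_{l,b}$ and $T'=T_{l,b-1}$.
The chain rule and goodness give
\[
 t_1u(l,b)\ge\bH(Z_1,\dots,Z_{t_1}\mid T)\ge\bH(Z_1,\dots,Z_{t_1}\mid T')
 \ge t_1u(l,b)-\ep D .
\]
This has two consequences.
\begin{enumerate}
\item[(a)] Given $T$, the mutual information between
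$(Z_1,\dots,Z_{t_1})$ and $(a_b,Z_b)$ is at most $\ep D$.
\item[(b)] Given either $T$ or $T'$, functions of disjoint groups of
$Z_1,\dots,Z_{t_1}$ have joint entropy at least the sum of their
entropies minus $\ep D$.
\end{enumerate}
Put $g(t)=\bH(Z_1+\dots+Z_t\mid T)\in[0,D]$. Choose
$t\in\{1,2,4,\dots,2^{k-1}\}$ with $g(2t)\le g(t)+\ep D$.

\smallskip
\emph{Step 1: $g(t)\le h(l,b)+O(\ep D)$.}
Write $\Lambda=\{\lambda_0,\lambda_1\}$. Take $k$ disjoint groups of $t$
indices in $[t_1]$, and let $A_1,\dots,A_k$ be the corresponding sums of
the $Z_j$. Let $Y^0$ be a combination of $Z_1,\dots,Z_b$ with coefficient
$\lambda_0$ on these groups, and fresh uniform coefficients from
$\Lambda$ elsewhere. Put $Y^i=Y^0+(\lambda_1-\lambda_0)A_i$.

For fixed coefficients in $\Lambda^b$, the entropy of the combination
given $T$ depends only on how many of them equal $\lambda_1$. Its average
over uniform coefficients is at most $h(l,b)$. The coefficients
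themselves have entropy at most $b$, and $b\le\ep D$ since $D$ is large.
By the choice of $b_1$, it follows that $\bH(Y^i\mid T)\le h(l,b)+2\ep D$
for $0\le i\le k$. The $Y^i$ determine the $A_i$, so (b) gives
\[
 kg(t)-\ep D\le(k+1)\bigl(h(l,b)+2\ep D\bigr),
\]
as required.

\smallskip
\emph{Step 2: two nearby subgroups.}
Let $A=Z_1+\dots+Z_t$ and $B=Z_{t+1}+\dots+Z_{2t}$. By (a), (b) and the
choice of $t$, the right side in Lemma~\ref{subgroup} is $O(\ep D)$, both
for $T$ and for $T'$. Let $S$ and $S'$ be the resulting subgroups. Note
that $S'$ is independent of $Z_b$. Put
\[
 \cT=(T,A+B),\qquad\cG=(T',A+B,a_b,Z_b).
\]
Then $\cG$ determines $\cT$, $S$ and $S'$, and the law of $A$ given $\cG$
is its law given $(T',A+B)$. Again by (a) and (b),
\[
 g(t)\ge\bH(A\mid\cT)\ge\bH(A\mid\cG)
 =\bH(A,B\mid T')-\bH(A+B\mid T')\ge g(t)-4\ep D .
\]
By \eqref{delta1}, both $\EE\dim S$ and $\EE\dim S'$ are $g(t)+O(\ep D)$,
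and $\bH(A\bmod S\mid\cT)=O(\ep D)$. Applying \eqref{delta2} given $\cG$,
we get $\EE\dim S'/(S\cap S')=O(\ep D)$. Therefore
\[
 \xi:=\dim S/(S\cap S')\quad\text{satisfies}\quad\EE\xi=O(\ep D).
\]

Next, $\bH(A+Z_b\mid\cT)\le g(t+1)\le g(2t)+\ep D\le g(t)+2\ep D$, where
the middle inequality follows from (b). On the other hand,
\begin{align*}
 \bH(A+Z_b\mid\cT)
 &\ge\bH(A+Z_b\bmod S\mid\cT)+\bH(A\mid\cG,\,A\bmod S)\\
 &\ge\bH(A+Z_b\bmod S\mid\cT)+g(t)-O(\ep D).
\end{align*}
So both $A$ and $A+Z_b$ have entropy $O(\ep D)$ modulo $S$, given $\cT$.
Consequently $\bH(Z_b\bmod S\mid\cT)=O(\ep D)$.

\smallskip
\emph{Step 3: the entropy of $Z_b$.}
Let $\nu$ be the law of $Z$. Condition on $\cT$, on the coset $Z_b+S$,
and on $\xi$. For $z$ in this coset with $\nu(z)>0$, let $w(z)$ be the
maximum of $\nu(z)/\nu(z+S'')$ over subgroups $S''\subset S$ with
$\dim S/S''\le\xi$. Lemma~\ref{packing} gives
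$\log\sum_zw(z)\le O(\sqrt{\xi D})$. Taking $S''=S\cap S'$ gives
$w(Z_b)\ge\nu(Z_b)/\nu(Z_b+S')$. By Gibbs' and Jensen's inequalities,
\[
 \bH(Z_b\mid\cT,\,Z_b\bmod S,\,\xi)
 \le\EE\log\frac{\nu(Z_b+S')}{\nu(Z_b)}+O(\sqrt\ep\,D).
\]
The left side is at least $u(l,b)-O(\ep D)$, by (a), Step 2, and
$\bH(\xi)=O(\log D)$. Since $S'$ is independent of $Z_b$, the expectation
on the right is the average of $\bH(Z)-\bH(Z\bmod W)$ over $W$
distributed as $S'$. Thus \eqref{balanced} yields
\[
 \bH(Z)-u(l,b)\ge\frac{(1-\delta)D-\EE\dim S'}{\kappa}-O(\sqrt\ep\,D).
\]
By Steps 1 and 2, $\EE\dim S'\le h(l,b)+O(\ep D)$. Together with
\eqref{step}, this proves \eqref{claim}.
\end{proof}

\end{document}
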